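\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rats}{\mathbb Q}
\newcommand{\ACz}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\TCz}{\ensuremath{\mathrm{TC}^0}}
\newcommand{\NCo}{\ensuremath{\mathrm{NC}^1}}

\begin{document}

\title{Euclid's Algorithm is NC$^1$-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A single step of Euclid's algorithm on binary integers can be carried out in
\TCz. We show that the whole algorithm cannot, unless $\TCz = \NCo$: even
counting its steps is \NCo-hard. The same lower bound holds for integer
programming in two variables, and for lattice reduction in the plane.
\end{abstract}

\section{Introduction}

Euclid's algorithm takes two integers, and repeatedly replaces the larger one by
its remainder modulo the smaller one. The last non-zero remainder is the
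greatest common divisor. The intermediate steps are just as useful: they give
the continued fraction of a rational number, its best approximations, and the
short vectors of a planar lattice.

A long-standing question about the algorithm is how well it can be
\emph{parallelised}. It is not known to be in NC, and it is not known to be
P-complete~\cite{GHR95}. Chor and Goldreich~\cite{CG90} compute the greatest
common divisor of $n$-bit integers in parallel time $O(n/\log n)$. Shallcross
et al.~\cite{SPL98} showed that the question reaches beyond arithmetic, because
computing the remainder sequence is NC-equivalent to integer programming in two
variables.

The known lower bounds are very weak. Allender et al.~\cite{ASS01} reduced the
majority function to the greatest common divisor, which gives hardness for \TCz,
the class of constant-depth threshold circuits. However, one division is already
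\TCz-hard. In fact, Hesse et al.~\cite{HAB02} showed that division and iterated
multiplication lie in \TCz, and Je\v{r}\'abek~\cite{J12} showed the same for
approximating the roots of a polynomial of fixed degree. To our knowledge, it
has remained open whether Euclid's algorithm also belongs on this list, that is,
whether a complete run is any harder than its first step.

The corresponding question for polynomials was answered recently. Andrews and
Wigderson~\cite{AW24} gave constant-depth arithmetic circuits for the greatest
common divisor of two polynomials, and asked whether the intermediate steps also
have such circuits. Ferman~\cite{F26} showed that, in characteristic zero, they
do not, and he reports that Andrews and Wigderson found this independently. His
proof obtains tridiagonal determinants as limits of Hankel determinants. The
result concerns circuits that treat field elements as atoms, so it places no
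restriction on Boolean circuits that work with the bits of an integer.

\paragraph{\bf Our contribution.}

We show that Euclid's algorithm on integers is \NCo-hard, and so it is not in
\TCz\ unless $\TCz = \NCo$. It is hard to find the parity of the number of
steps needed to halve the length of the numbers. It is also hard to find the
total number of steps modulo any fixed $m \ge 3$. We obtain the same lower bound
for deciding whether a triangle contains an integer point, for making change
with three kinds of coin, and for finding even a very rough approximation to the
shortest vector of a planar lattice. We do not determine whether these problems
are in NC, and our lower bound does not cover the task of computing only the
greatest common divisor or a modular inverse.

The reduction passes through \emph{continuants} and \emph{planted fractions}. A
continuant is a tridiagonal determinant. We show that the signs of continuants
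with entries $0$ and $1$ can express the value of a Boolean formula. For this we
use Robinson's encoding of formulas in a free group~\cite{R93}, which builds on
the commutator technique of Barrington~\cite{B89}.

We then write the entries of the continuant at widely spaced positions in the
binary expansion of a number $x$. This forces $x$ to be unusually close to some
fraction $p/q$, which the reduction itself never computes. A quantitative form
of Ferman's limit~\cite{F26} shows that the continuant determines on which side
of $x$ this fraction lies. We have no control over the individual steps that
Euclid's algorithm takes on $x$, but we know that it must pass through $p/q$. To
deal with the total number of steps, we compare several runs in which the
uncontrolled steps cancel.

\section{Euclid's algorithm}

Given integers $0 \le a < b$, the algorithm sets $r_0 = b$ and $r_1 = a$, and
computes $r_{i+1} = r_{i-1} \bmod r_i$ for as long as $r_i \ne 0$. The number of
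divisions depends only on the ratio $a/b$, and we denote it by $\lambda(a/b)$.
We extend $\lambda$ to all rationals by setting $\lambda(z+1) = \lambda(z)$.
Thus $\lambda(0) = 0$, and:
\begin{equation}
\label{eq:lambda}
\lambda(z) = 1 + \lambda(1/z) \qquad \text{for } 0 < z < 1.
\end{equation}

We study two questions about a run, with all numbers given in binary. The
\emph{step-counting problem} is to compute $\lambda(a/b)$ from $a$ and $b$. In
the \emph{halfway problem}, we have $0 < a < b = Q^2$, where $Q$ is a power of
two, and we must decide whether the least index $\ell$ with $r_\ell < Q$ is
even. Both answers can be read off from the sequence of remainders.

The remainder $r_\ell$ corresponds to a good approximation of $x = a/b$. A
\emph{Dirichlet approximation} for $x$ and $Q$ is a pair of integers $(p', q')$
with $1 \le q' \le Q$ and $|q'x - p'| \le 1/Q$. The following fact is classical,
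and a proof is included in Appendix~\ref{app:half}.

\begin{lemma}
\label{lem:half}
In the halfway problem, there is a Dirichlet approximation $(p', q')$ for
$x = a/b$ and $Q$ that satisfies $q'x - p' = (-1)^{\ell+1} r_\ell / Q^2$.
\end{lemma}

We use the DLOGTIME-uniform versions of the classes $\ACz \subseteq \TCz
\subseteq \NCo$, see~\cite{BIS90}. A \emph{projection} is a many-one \ACz\
reduction in which, for each input length, every output bit is a constant, an
input bit, or a negated input bit. For problems that ask us to compute an
output, we use \emph{\TCz\ reductions}, in which one \TCz\ circuit prepares a
list of queries, and a second one processes the answers. These circuits can
perform division with remainder, iterated addition, and iterated
multiplication~\cite{HAB02}. If a problem in \TCz\ is \NCo-hard under any of
these reductions, then $\TCz = \NCo$.

\section{Continuants}

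Let $w = w_0 w_1 \dots w_k$ be a word over $\{0,1\}$. For $1 \le r \le k+1$, the
\emph{continuant} $D_r$ is the determinant of the $r \times r$ matrix that has
$w_0, \dots, w_{r-1}$ on its diagonal, ones immediately above and below the
diagonal, and zeros elsewhere. If we set $D_{-1} = 0$ and $D_0 = 1$, then
expanding along the last row gives:
\begin{equation*}
D_{r+1} = w_r D_r - D_{r-1}.
\end{equation*}
In the \emph{continuant sign problem}, we are given a word $w$ with the promise
that $D_k D_{k+1} \ne 0$, and we must decide whether $D_k D_{k+1} < 0$.

It is helpful to read $w$ as a program that acts on $\rats \cup \{\infty\}$. The
two letters stand for the maps:
\begin{equation*}
\varphi_0(z) = -\frac{1}{z}, \qquad \varphi_1(z) = \frac{1}{1-z},
\end{equation*}
and $\varphi_w$ applies the letters of $w$ from left to right. The recurrence
says that $\varphi_{w_r}$ sends $D_{r-1}/D_r$ to $D_r/D_{r+1}$, and therefore:
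\begin{equation}
\label{eq:ratio}
\varphi_w(0) = D_k / D_{k+1}.
\end{equation}
The maps $\varphi_w$ contain a free group, in which a formula can be evaluated
using products and commutators~\cite{R93}. We choose the generators so that
every element other than the identity moves $0$ to a number larger than $2$.
This leads to the following lemma, which is proved in Appendix~\ref{app:cont}.

\begin{lemma}
\label{lem:cont}
The continuant sign problem is \NCo-hard under projections.
\end{lemma}

\section{Planted Fractions}

\paragraph{\bf Outline.}

To approximate a typical number to within about $1/Q^2$, one needs a denominator
of about $Q$. In this section we consider numbers for which a much smaller
denominator suffices. Such a fraction has no competitors, so every method that
finds a good approximation must find this one. This allows us to treat all of
our problems with a single construction.

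\paragraph{\bf Formal definition.}

The parameter $Y$ below measures how exceptional the fraction is.

\begin{definition}[Planted instance]
\label{def:planted}
Let $Q$ and $Y \ge 16$ be powers of two, let $b = Q^2$, let $a$ be an integer
with $0 < a < b$, and let $x = a/b$. The triple $(a, Q, Y)$ is a planted
instance if there are integers $p$ and $q$ such that:
\begin{equation*}
1 \le q \le Q/Y^2 \qquad \text{and} \qquad 0 < |x - p/q| \le Y/Q^2.
\end{equation*}
\end{definition}

We may assume that $p$ and $q$ are coprime. They are not part of the input. The
\emph{planted fraction problem} is to decide, for a planted instance, whether
$x < p/q$. Note that $|qx - p| \le 1/(QY)$, so the next lemma shows, in
particular, that $p/q$ is unique.

\begin{lemma}
\label{lem:unique}
In a planted instance, if $p'$ and $q'$ are integers with $|q'| \le 2Q$ and
$|q'x - p'| \le 3Y/Q$, then $p'q = pq'$.
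\end{lemma}
\begin{proof}
The integer $p'q - pq' = q'(qx - p) - q(q'x - p')$ has absolute value at most
$2/Y + 3/Y < 1$.
\qed
\end{proof}

\paragraph{\bf Finding the planted fraction.}

We say that a non-zero lattice vector is \emph{$Y$-short} if its Euclidean
length is at most $Y$ times that of a shortest non-zero vector.

\begin{lemma}
\label{lem:find}
In a planted instance, each of the following is equivalent to $x < p/q$.
\begin{itemize}
\item We have $q'x < p'$, where $(p', q')$ is any Dirichlet approximation for
$x$ and $Q$.
\item The index $\ell$ in the halfway problem for $a$ and $Q$ is even.
\item The two coordinates of $v$ have opposite signs, where $v$ is any $Y$-short
vector of the lattice with basis $(1, a)$ and $(0, b)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unique}, every Dirichlet approximation has $p'/q' = p/q$. So
$q'x - p'$ is non-zero and has the sign of $x - p/q$. This proves the first
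claim, and the second then follows from Lemma~\ref{lem:half}.

The lattice consists of the vectors $(q', b(q'x - p'))$ for integers $p'$ and
$q'$. The vector given by $(p,q)$ has length at most $Q/Y^2 + Q/Y \le 2Q/Y$.
Hence a $Y$-short vector has $|q'| \le 2Q$ and $|q'x - p'| \le 2/Q$, and
Lemma~\ref{lem:unique} gives $p'q = pq'$. Since the vector is non-zero, we have
$q' \ne 0$. The product of its coordinates is $b (q')^2 (x - p/q)$, which proves
the third claim.
\qed
\end{proof}

We can also ask whether a short interval just above $x$ contains a fraction with
denominator at most $Q$. This is an instance of the \emph{triangle problem}:
given three linear inequalities in two variables that define a triangle, do they
have an integer solution? Passing to slack variables turns it into an instance
of the \emph{three-coin problem}: given positive integers $e_1$, $e_2$, $e_3$,
and $T$, is $T$ a non-negative integer combination of $e_1$, $e_2$, and $e_3$?
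The calculations are in Appendix~\ref{app:coins}.

\begin{lemma}
\label{lem:coins}
The planted fraction problem has many-one \ACz\ reductions to the triangle
problem and to the three-coin problem.
\end{lemma}

\paragraph{\bf Counting all of the steps.}

Step counting needs a further idea, because we do not know how long the
algorithm runs before it reaches $p/q$, or how long it runs afterwards. We
regard the number of steps as a distance between two points of $\rats \cup
\{\infty\}$. When the route between the points goes through $p/q$, this distance
splits into one term for each endpoint. We take a test point $z$ slightly above
both $x$ and $p/q$, and subtract the distance from $x$ to $z$ from the distance
from $\infty$ to $z$. If $x < p/q$, then the terms for $z$ cancel exactly.
Otherwise they differ by $\pm 1$, and both signs occur as $z$ varies. This
argument is carried out in Appendix~\ref{app:count}.

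\begin{lemma}
\label{lem:count}
For every fixed $m \ge 3$, the planted fraction problem has a \TCz\ reduction to
the step-counting problem modulo $m$.
\end{lemma}

The excluded case $m = 2$ is a question about modular inversion. For coprime $a$
and $b > 2$, it is classical that $\lambda(a/b)$ is odd exactly when the inverse
of $a$ modulo $b$ is less than $b/2$.

\section{Outline Of The Construction}

It remains to turn a word $w$ into a planted instance. We will write:
\begin{equation*}
x = \frac{h_0}{X} + \frac{h_1}{X^2} + \dots + \frac{h_{2k}}{X^{2k+1}},
\end{equation*}
where the base $X$ is far larger than the digits $h_s$. This section uses two
small examples to explain the roles of the base and of the digits.

\paragraph{\bf The base plants a fraction.}

Take $k = 1$ and $X = 1000$, and let $h_0 = 1$ and $h_1 = 2$. If we continue
these two digits as a geometric sequence, then we obtain a fraction with a small
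denominator:
\begin{equation*}
1/998 = 0.001\;002\;004\;008\dots
\end{equation*}
For every small value of $h_2$, the number $x$ is within a few parts in $10^9$
of this fraction. It lies below the fraction if $h_2 = 3$, and above it if
$h_2 = 5$. These two cases are distinguished by the sign of $h_0 h_2 - h_1^2$.

In general, we fit a linear recurrence of order $k$ to the first $2k$ digits.
This is a Pad\'e approximant, and evaluating it at a large integer is an
instance of Kronecker substitution (see~\cite{GG13} for both). The result has a
denominator of roughly $X^k$, and an error of roughly $X^{-2k-1}$. The sign of
the error is governed by the \emph{Hankel determinants}:
\begin{equation*}
H_r = \det \, (h_{i+j})_{0 \le i,j < r}.
\end{equation*}

\paragraph{\bf The digits choose a side.}

Now take $k = 2$, let $t$ be a large number, and use the digits $w_0$, $t$,
$w_1 t^2$, $t^5$, and $w_2 t^8$. If we divide the rows of the Hankel matrix by
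$1$, $t$, and $t^4$, and do the same to the columns, then we get:
\begin{equation*}
\begin{pmatrix}
w_0 & t & w_1 t^2 \\
t & w_1 t^2 & t^5 \\
w_1 t^2 & t^5 & w_2 t^8
\end{pmatrix}
\quad \longrightarrow \quad
\begin{pmatrix}
w_0 & 1 & w_1 t^{-2} \\
1 & w_1 & 1 \\
w_1 t^{-2} & 1 & w_2
\end{pmatrix}.
\end{equation*}
This does not change the sign of the determinant, and the new matrix is almost
tridiagonal. So $H_3$ has the sign of $D_3$ whenever $D_3 \ne 0$.

If $t$ and $X$ are powers of two, then no arithmetic is needed to produce $x$.
Its binary expansion consists of the letters of $w$, alternating with ones, and
separated by long runs of zeros.

\section{Formal Definition and Proof}

\paragraph{\bf The digits.}

Let $w = w_0 \dots w_k$ be an instance of the continuant sign problem. Since
$\varphi_{00}$ is the identity, Equation~\eqref{eq:ratio} allows us to prefix
$w$ with copies of $00$, and so we may assume that $k \ge 13$. Let
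$t = 2^{k^2}$, and note that $(k+1)! \le (k+1)^k \le t$. For $0 \le s \le 2k$ we
define:
\begin{equation*}
h_s = \mu_s \, t^{\lceil s^2/2 \rceil}, \qquad \text{where} \qquad
\mu_s =
\begin{cases}
w_{s/2} & \text{if $s$ is even,} \\
1 & \text{if $s$ is odd.}
\end{cases}
\end{equation*}
The following lemma is a version of Ferman's degeneration~\cite{F26}, with an
explicit value for the parameter.

\begin{lemma}
\label{lem:hankel}
For $r \in \{k, k+1\}$, the determinant $H_r$ is non-zero, and has the same sign
as $D_r$.
\end{lemma}
\begin{proof}
Since $i+j$ and $i-j$ have the same parity, we have:
\begin{equation*}
\lceil (i+j)^2/2 \rceil = i^2 + j^2 - \lfloor (i-j)^2/2 \rfloor.
\end{equation*}
Divide row $i$ of the Hankel matrix by $t^{i^2}$, and column $j$ by $t^{j^2}$,
for all $i$ and $j$. The resulting matrix $A$ has the entries
$\mu_{i+j} \, t^{-\lfloor (i-j)^2/2 \rfloor}$. Those with $|i-j| \le 1$ agree
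with the matrix that defines $D_r$, and all others lie in $[0, t^{-2}]$. In the
Leibniz expansion of $\det A$, the terms that use only entries of the first kind
sum to $D_r$, and every other term has absolute value at most $t^{-2}$. Hence
$|\det A - D_r| \le (k+1)!/t^2 < 1$. Since $D_r$ is a non-zero integer, $\det A$
has the sign of $D_r$, and $H_r$ is a positive multiple of $\det A$.
\qed
\end{proof}

\paragraph{\bf The full instance.}

Fix an integer constant $C \ge 6$, and define:
\begin{equation*}
Y = 2^{k^C}, \qquad X = Y^6, \qquad Q = X^k Y^3, \qquad
a = \sum_{s=0}^{2k} h_s X^{2k-s}.
\end{equation*}
Then $b = Q^2 = X^{2k+1}$, and $x = a/b = \sum_s h_s X^{-s-1}$. Every digit
satisfies $h_s \le 2^{2k^4} < X$, and $h_1 > 0$, so we have $0 < a < b$.

\begin{lemma}
\label{lem:pade}
The triple $(a, Q, Y)$ is a planted instance, and $x - p/q$ has the same sign as
$H_k H_{k+1}$.
\end{lemma}
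\begin{proof}
For $0 \le j \le k$, let $q_j$ be the cofactor of position $(k,j)$ in the matrix
$(h_{i+j})_{0 \le i,j \le k}$. In particular, $q_k = H_k$. Set $h_s = 0$ for
$s > 2k$, and for $i \ge 0$ define:
\begin{equation*}
R_i = \sum_{j=0}^{k} h_{i+j} \, q_j.
\end{equation*}
For $i < k$ this is a determinant with a repeated row, so $R_i = 0$. We also
have $R_k = H_{k+1}$. All of the numbers $|q_j|$ and $|R_i|$ are at most:
\begin{equation*}
B = (k+1)! \cdot 2^{2k^4(k+1)} \le 2^{5k^5} \le Y/4.
\end{equation*}

Let $q = \sum_j q_j X^j$. In the product
$qx = \sum_{j,s} q_j h_s X^{j-s-1}$, the terms with $s < j$ are integers, and we
let $p$ be their sum. Grouping the other terms by $i = s-j$ gives
$qx - p = \sum_{i \ge 0} R_i X^{-i-1}$. Therefore:
\begin{equation*}
q = X^k (H_k + \theta), \qquad qx - p = X^{-k-1} (H_{k+1} + \theta'),
\end{equation*}
where $|\theta|$ and $|\theta'|$ are at most $B/(X-1) \le 1/2$. By
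Lemma~\ref{lem:hankel}, both $H_k$ and $H_{k+1}$ are non-zero integers. So
$q \ne 0$, and:
\begin{equation*}
x - \frac{p}{q} = \frac{1}{Q^2} \cdot \frac{H_{k+1} + \theta'}{H_k + \theta}.
\end{equation*}
This number is non-zero, it has the sign of $H_k H_{k+1}$, and its absolute
value is at most $(2B+1)/Q^2 \le Y/Q^2$. Moreover, $|q| \le (B + 1/2) X^k \le
Y X^k = Q/Y^2$. After negating both $p$ and $q$ if necessary, we have met the
conditions of Definition~\ref{def:planted}.
\qed
\end{proof}

By Lemmas~\ref{lem:hankel} and~\ref{lem:pade}, we have $x < p/q$ if and only if
$D_k D_{k+1} < 0$. The numbers $Q$ and $Y$ depend only on $k$. The binary
expansion of $a$ has the bit $\mu_s$ in position
$k^2 \lceil s^2/2 \rceil + 6k^C(2k-s)$, for each $s$, and zeros elsewhere. These
positions are found by arithmetic on numbers with $O(\log k)$ bits, so the
construction is a projection.

Finally, $b$ has $N = (12k+6)k^C + 1 \le k^{C+2}$ bits. For any
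$\varepsilon > 0$, choosing $C \ge 2/\varepsilon$ therefore gives
$\log_2 Y = k^C \ge N^{1-\varepsilon}$. Together with Lemma~\ref{lem:cont}, this
proves the following theorem. The corollary then follows from
Lemmas~\ref{lem:find}, \ref{lem:coins}, and~\ref{lem:count}.

\begin{theorem}
The planted fraction problem is \NCo-hard under projections. For every
$\varepsilon > 0$, this holds even for instances with
$Y \ge 2^{N^{1-\varepsilon}}$, where $N$ is the number of bits of $Q^2$.
\end{theorem}

\begin{corollary}
None of the following problems is in \TCz, unless $\TCz = \NCo$.
\begin{itemize}
\item The halfway problem for Euclid's algorithm, which is \NCo-hard under
projections.
\item Counting the steps of Euclid's algorithm, exactly or modulo any fixed
$m \ge 3$, which is \NCo-hard under \TCz\ reductions.
\item Integer programming with two variables and three inequalities, and the
three-coin problem, which are \NCo-hard under many-one \ACz\ reductions.
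\item Finding a Dirichlet approximation, and, for any fixed $\varepsilon > 0$,
finding a $2^{N^{1-\varepsilon}}$-short vector in a planar lattice whose basis
has $N$-bit entries, which are \NCo-hard under \TCz\ reductions.
\end{itemize}
\end{corollary}

\appendix
\newpage

\section{Proof of Lemma~\ref{lem:half}}
\label{app:half}

Let $c_i = \lfloor r_{i-1}/r_i \rfloor \ge 1$. Define $(u_0, v_0) = (0,1)$ and
$(u_1, v_1) = (1,0)$, and let $u_{i+1} = u_{i-1} + c_i u_i$ and
$v_{i+1} = v_{i-1} + c_i v_i$. Since $r_{i+1} = r_{i-1} - c_i r_i$, induction on
$i$ gives:
\begin{equation*}
u_i a - v_i b = (-1)^{i+1} r_i, \qquad u_i r_{i-1} + u_{i-1} r_i = b.
\end{equation*}
We have $\ell \ge 1$, because $r_0 = Q^2 \ge Q$, and so $u_\ell \ge 1$. Since
$r_{\ell-1} \ge Q$, the second identity gives $u_\ell \le Q$. Dividing the first
identity by $b = Q^2$, and using $r_\ell < Q$, shows that
$(p', q') = (v_\ell, u_\ell)$ has the required properties.

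\section{Proof of Lemma~\ref{lem:cont}}
\label{app:cont}

\paragraph{\bf Balanced formulas.}

Consider the complete binary tree of depth $d$ whose levels alternate between
AND and OR gates, and whose $n = 2^d$ leaves hold the input bits
$y_1, \dots, y_n$. Evaluating this formula is \NCo-hard under projections.
Indeed, uniform \NCo\ is alternating logarithmic time~\cite{BIS90}. A machine of
this kind can be made to alternate strictly for a fixed number of rounds, and to
read the input only at the end of each branch. Its computation tree is then such
a formula, with a literal or a constant at each leaf.

\paragraph{\bf From formulas to the free group.}

This step follows Robinson~\cite{R93}. We assign to each node an element $W$ of
the free group on $g_1, \dots, g_n$. Leaf $i$ is assigned $g_i^{y_i}$. If the
children of a gate are assigned $U$ and $V$, then:
\begin{itemize}
\item an OR gate is assigned $U U V V$, and
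\item an AND gate is assigned $U V U^{-1} V^{-1}$.
\end{itemize}
We claim that $W \ne 1$ if and only if the node evaluates to true. The elements
$U$ and $V$ use disjoint sets of generators, so there is no cancellation between
their reduced words. Also, a non-trivial element of a free group has a
non-trivial square. Hence $UUVV$ is trivial exactly when both $U$ and $V$ are
trivial, and $UVU^{-1}V^{-1}$ is trivial exactly when at least one of them is.
The claim follows by induction. Written out in full, the element at the root is
a product of $4^d = n^2$ factors of the form $g_i^{\pm y_i}$.

\paragraph{\bf From the free group to maps.}

We let $g_i$ act on $\rats \cup \{\infty\}$ by the map $\gamma_i$ whose powers
are:
\begin{equation*}
\gamma_i^e(z) = z_i + \frac{1}{1/(z - z_i) + 2e},
\qquad \text{where } z_i = 2i+1.
\end{equation*}
We use the classical ping-pong argument. If $|z - z_i| > 1$ and $e$ is a
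non-zero integer, then $|1/(z - z_i) + 2e| > 1$, and so
$|\gamma_i^e(z) - z_i| < 1$. The point $0$ is at distance greater than $1$ from
every $z_i$, and a point at distance less than $1$ from $z_i$ is at distance
greater than $1$ from every other $z_j$. A non-trivial group element is a
product of non-zero powers of generators, in which adjacent generators are
distinct. Applying these powers in turn sends $0$ to within distance less than
$1$ of some $z_i$. Thus, the element at the root fixes $0$ if the formula is
false, and sends $0$ to a number larger than $2$ if the formula is true.

\paragraph{\bf From maps to words.}

Direct calculation shows that $\varphi_{00}$ is the identity, and that:
\begin{align*}
\varphi_{10}(z) &= z - 1, & \varphi_{01}(z) &= 1/(1/z + 1), \\
\varphi_{011}(z) &= z + 1, & \varphi_{110}(z) &= 1/(1/z - 1).
\end{align*}
Hence, for $y \in \{0,1\}$, the maps $\gamma_i^{y}$ and $\gamma_i^{-y}$ are
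given by the following two blocks, respectively:
\begin{align*}
&(10)^{2i+1} \; 0y0y00 \; (011)^{2i+1} \; (00)^{5(n-i)}, \\
&(10)^{2i+1} \; yy0yy0 \; (011)^{2i+1} \; (00)^{5(n-i)}.
\end{align*}
Every block has length $10n + 11$. To construct $w$, we replace each factor
$g_i^{\pm y_i}$ of the root element by its block, and then append the letter
$1$. If the formula is false, then $\varphi_w(0) = \varphi_1(0) = 1$. If it is
true, then $\varphi_w(0) = 1/(1-z) < 0$ for some rational $z > 2$. By
Equation~\eqref{eq:ratio}, the promise $D_k D_{k+1} \ne 0$ holds in both cases,
and $D_k D_{k+1} < 0$ if and only if the formula is true.

Each letter of $w$ is a constant or one of the bits $y_i$. To find out which, we
divide its position by $10n+11$ to obtain a block number and an offset. The $d$
base-$4$ digits of the block number determine the leaf and the sign of the
exponent, by a finite-state scan. All of this involves only $O(\log n)$ bits,
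and can be done in uniform \ACz. So the reduction is a projection.

\section{Proof of Lemma~\ref{lem:coins}}
\label{app:coins}

\paragraph{\bf The triangle.}

Given a planted instance, consider the following inequalities in the variables
$p'$ and $q'$:
\begin{align*}
f_1 &= Q - q' \ge 0, \\
f_2 &= b p' - a q' - 1 \ge 0, \\
f_3 &= (a+Y) q' - (b-1) p' \ge 0.
\end{align*}
Let $e = bY + a$ and $T = eQ - (b-1) > 0$. We have
$(b-1)(f_2 + 1) + b f_3 = e q'$, and therefore:
\begin{equation}
\label{eq:coins}
e f_1 + (b-1) f_2 + b f_3 = T.
\end{equation}
So the inequalities define a triangle, and every point in it has $q' > 0$. Its
integer points are exactly the pairs with $1 \le q' \le Q$ and:
\begin{equation*}
x < \frac{p'}{q'} \le \frac{a+Y}{b-1} = x + \frac{bY + a}{b(b-1)}.
\end{equation*}
The last fraction lies between $Y/b$ and $3Y/b$. If $x < p/q$, then $(p,q)$ is
therefore an integer point. Conversely, every integer point has
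$|q'x - p'| \le 3Y/Q$, and then Lemma~\ref{lem:unique} gives $p/q = p'/q' > x$.

\paragraph{\bf The coins.}

We use the coins $e$, $b-1$, and $b$, with the target $T$. By
Equation~\eqref{eq:coins}, every integer point of the triangle gives a way to
pay $T$. Conversely, suppose that non-negative integers $f_1$, $f_2$, and $f_3$
satisfy Equation~\eqref{eq:coins}. Let $q' = Q - f_1$, so that
$(b-1)(f_2+1) + b f_3 = e q'$. Reducing this modulo $b$ shows that
$p' = (f_2 + 1 + aq')/b$ is an integer, and substituting back gives
$f_3 = (a+Y)q' - (b-1)p'$. So $(p', q')$ is an integer point of the triangle.

Since $b$, $Q$, and $Y$ are powers of two, all of the numbers in both instances
are obtained by a constant number of shifts, additions, and subtractions. These
operations are in \ACz.

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

\paragraph{\bf Step counts as distances.}

A \emph{unimodular map} is a linear fractional map of $\rats \cup \{\infty\}$
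with integer coefficients and determinant $\pm 1$. Let $\|z\|$ be the distance
from $z$ to the nearest integer. For distinct $u, v \in \rats \cup \{\infty\}$,
we choose a unimodular map $G$ with $G(u) = \infty$, and define:
\begin{equation*}
\Delta(u,v) = \lambda(\|G(v)\|).
\end{equation*}
Two choices of $G$ differ by a map $z \mapsto \pm z + j$, where $j$ is an
integer, so the choice does not matter. It follows that $\Delta$ is unchanged
when the same unimodular map is applied to both arguments.

\begin{lemma}
\label{lem:split}
Let $u$ and $v$ be rational numbers.
\begin{itemize}
\item The difference $\lambda(-v) - \lambda(v)$ is $1$ if the fractional part of
$v$ lies in $(0, 1/2)$, and it is $-1$ if the fractional part lies in
$(1/2, 1)$.
\item If $v > u + 3$, then $\Delta(u,v) = \lambda(-u) + \lambda(v) + 1$.
\item If $v < u - 3$, then $\Delta(u,v) = \lambda(u) + \lambda(-v) + 1$.
\end{itemize}
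\end{lemma}
\begin{proof}
For $0 < v < 1/2$, Equation~\eqref{eq:lambda} and periodicity give:
\begin{equation*}
\lambda(-v) = \lambda(1-v) = 1 + \lambda\Bigl(\frac{v}{1-v}\Bigr)
= 2 + \lambda\Bigl(\frac{1}{v}\Bigr) = 1 + \lambda(v).
\end{equation*}
Exchanging $v$ and $-v$ gives the other half of the first claim.

For the second claim, we translate both points by an integer, so that
$0 \le -u < 1$, and hence $v > 2$. Let $s = \lambda(-u)$, and let
$-u = [0; c_1, \dots, c_s]$ be the continued fraction produced by Euclid's
algorithm. If $s \ge 1$, then $c_s \ge 2$. Define $G_0(z) = z$ and
$G_i(z) = c_i + 1/G_{i-1}(z)$. By induction we have
$G_i(u) = -[0; c_{i+1}, \dots, c_s]$, so $G = 1/G_s$ is a unimodular map with
$G(u) = \infty$. On the other hand, every $G_i(v)$ is larger than $1$, so
Equation~\eqref{eq:lambda} gives $\lambda(G_i(v)) = i + \lambda(v)$. We also
have $G_s(v) > 2$. Hence $\|G(v)\| = G(v)$, and
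$\Delta(u,v) = 1 + s + \lambda(v)$.

The third claim follows from the second, because $\Delta(u,v) = \Delta(-u,-v)$.
\qed
\end{proof}

\paragraph{\bf The reduction.}

Given a planted instance, let $\delta = Y/Q^2$. We use the \emph{test points}:
\begin{equation*}
z_{i,j} = x + (3 + j \cdot 2^{-i}) \, \delta, \qquad
7 \le i \le 2\log_2 Q, \quad 0 \le j \le 100.
\end{equation*}
For each test point $z$, the reduction computes the value of:
\begin{equation*}
F(z) = \Delta(\infty, z) - \Delta(x, z)
\end{equation*}
modulo $m$. It answers that $x < p/q$ if and only if all of these values agree.

We first check that the queries can be prepared in \TCz. We have
$\Delta(\infty, z) = \lambda(\|z\|)$. For $\Delta(x,z)$, we need a unimodular
map that sends $x$ to $\infty$. Since $b$ is a power of two, removing trailing
zeros gives $x = a'/2^e$ with $a'$ odd. The integer
$\alpha = \sum_{0 \le i < e} (1-a')^i$ satisfies $a'\alpha = 1 - (1-a')^e$, so
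$\beta = (a'\alpha - 1)/2^e$ is an integer. Thus, we can use the map
$z \mapsto (\alpha z - \beta)/(2^e z - a')$. Only iterated sums, iterated
products, and divisions are required. There is no need to bring the queries to
lowest terms, because this does not affect the number of steps.

\paragraph{\bf Correctness.}

For the analysis, we move the planted fraction to infinity. Choose integers $r$
and $s$ with $sq - rp = 1$, and consider the unimodular map:
\begin{equation*}
G(z) = \frac{rz - s}{qz - p} = \frac{r}{q} - \frac{1}{q^2 (z - p/q)}.
\end{equation*}
Let $u_0 = G(\infty) = r/q$, let $u_1 = G(x)$, and let $Z = 1/(q^2 \delta)$.
Since $1 \le q \le Q/Y^2$, we have $Y^3 \le Z \le Q^2/Y$. For every rational
$\zeta \ne 0$ we have:
\begin{equation}
\label{eq:zoom}
G(p/q + \zeta \delta) = u_0 - Z/\zeta.
\end{equation}
The point $x$ has $0 < |\zeta| \le 1$, and every test point $z$ has
$2 \le \zeta \le 5$. So $v = G(z)$ lies in $[u_0 - Z/2, \; u_0 - Z/5]$, and in
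particular $v < u_0 - 3$. By invariance,
$F(z) = \Delta(u_0, v) - \Delta(u_1, v)$.

Suppose that $x < p/q$. Then $u_1 > u_0 > v + 3$, and Lemma~\ref{lem:split}
gives $F(z) = \lambda(u_0) - \lambda(u_1)$. This is the same for all test
points.

Now suppose that $x > p/q$. Then $u_1 \le u_0 - Z < v - 3$, and
Lemma~\ref{lem:split} gives:
\begin{equation*}
F(z) = \lambda(u_0) - \lambda(-u_1) + \bigl(\lambda(-v) - \lambda(v)\bigr).
\end{equation*}
Choose $i$ such that $Z \le 2^i < 2Z$. Our bounds on $Z$ ensure that
$7 \le i \le 2 \log_2 Q$. By Equation~\eqref{eq:zoom}, each difference
$G(z_{i,j+1}) - G(z_{i,j})$ has the form $2^{-i} Z/(\zeta \zeta')$ with
$\zeta, \zeta' \in [2,5]$, so it lies in $(1/50, 1/4]$. The numbers
$G(z_{i,0}), \dots, G(z_{i,100})$ therefore cross an interval of length greater
than $2$, in steps of at most $1/4$. One of them must have fractional part in
$(0, 1/2)$, and another must have fractional part in $(1/2, 1)$. By
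Lemma~\ref{lem:split}, the corresponding values of $F$ differ by exactly $2$,
and so they are distinct modulo every $m \ge 3$.

\end{document}
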